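\documentclass[12pt]{amsart}
\usepackage[left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\A{\mathbb A}
\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\SL{\mathrm{SL}}\def\SO{\mathrm{SO}}
\def\GSO{\mathrm{GSO}}\def\PGSO{\mathrm{PGSO}}\def\PGSp{\mathrm{PGSp}}\def\Spin{\mathrm{Spin}}
\def\rG{\mathrm G}\def\cS{\mathcal S}\def\one{\mathbf 1}
\def\wT{\widetilde T}\def\wD{\widetilde D}\def\wI{\widetilde I}
\DeclareMathOperator{\Std}{Std}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\St}{St}\DeclareMathOperator{\sgn}{sgn}

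\title[Character identities for $\rG_2$]{A shorter proof of the endoscopic character identities for $\rG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of Takanashi's theorem that the Gan--Savin $L$-packets of $p$-adic $\rG_2$ satisfy the endoscopic character identities, including the twisted identities for triality on $\PGSO_8$. A strong approximation argument replaces the analysis of the global theta lifts between $\rG_2$ and $\PGL_3$. Neither local intertwining relations nor character identities for real discrete series are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field of characteristic zero. The local Langlands correspondence arranges the tempered representations of a reductive group over $F$ into finite $L$-packets. Endoscopy predicts that suitable sums of characters over a packet are transfers of stable characters of smaller groups. For quasi-split orthogonal and symplectic groups this is part of the work of Arthur \cite{Art}, and for $\mathrm{GSp}_4$ it is due to Chan and Gan \cite{CG}.

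For $\rG_2$, Harris, Khare and Thorne \cite{HKT} parametrized the generic supercuspidal representations. Gan and Savin \cite{GSa,GSb} constructed the whole correspondence from exceptional theta lifts. Takanashi \cite{T2} then proved the character identities. The later papers \cite{T3,GST} quote his theorem, and we know of no other proof.

\subsection{The main theorem: Endoscopic character identities for $\rG_2$}

Put $G=\rG_2$ and $D=\PGSO_8$, and let $\theta$ be a pinned triality of $D$. We identify representations with their characters. We write $T_H$ and $\wT_H$ for the transfer of stable distributions from an endoscopic group $H$ to $G$ and to $\wD=D\rtimes\theta$. The following is the first main theorem of \cite{T2}.

\begin{theorem}[Theorem~\ref{thm:summary}]\label{thm:main}
Let $\phi$ be a tempered $L$-parameter for $G(F)$. Let $\Pi_\phi$ be its Gan--Savin packet, with enhancements $\rho_\sigma$, and let $X_\phi$ be the distinguished packet of $D(F)$ constructed in \cite{T1}.
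\begin{enumerate}
\item Every $\pi\in X_\phi$ has a canonical extension $\widetilde\pi$ to $\wD(F)$.
\item The character $\sum_{\sigma\in\Pi_\phi}\dim\rho_\sigma\cdot\sigma$ is stable, and
\[
\wT_G\Bigl(\sum_{\sigma\in\Pi_\phi}\dim\rho_\sigma\cdot\sigma\Bigr)=\sum_{\pi\in X_\phi}\widetilde\pi .
\]
If $\phi$ comes from a parameter $\phi_H$ of $H=\SO_4$, with endoscopic element $s$ and stable character $S_{\phi_H}$, then
\[
\wT_H(S_{\phi_H})=\sum_{\pi\in X_\phi}\langle s,\pi\rangle\,\widetilde\pi .
\]
\item If $\phi$ comes from a parameter $\phi_H$ of $H=\SO_4$ or $\PGL_3$, with endoscopic element $s$, then
\[
T_H(S_{\phi_H})=\sum_{\sigma\in\Pi_\phi}\tr\rho_\sigma(s)\cdot\sigma .
\]
\end{enumerate}
\end{theorem}

There is no restriction on the residue characteristic. The global multiplicity formulas of \cite{T2} are applications of this theorem, and we do not discuss them.

\subsection{The method: Comparison with the original proof}

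Like \cite{T2}, we compare the trace formulas of $G$ and $\wD$. We change three things.

First, the treatment of $\PGL_3$ in \cite{T2} shows that \emph{every} cuspidal representation of $G$ whose standard $L$-function has a pole lifts to a form of $\PGL_3$. This takes a regularized Siegel--Weil formula, a Fourier--Jacobi analysis and a real Fourier model \cite[\S22, Appendix B]{T2}. We need only \emph{one} theta lift with a prescribed local component, and strong approximation provides it (Proposition~\ref{prop:E6}). Positivity of multiplicities controls the rest of the spectrum (Lemma~\ref{lem:support}).

Second, discrete parameters of $\SO_4$ that become non-discrete in $G$ are handled in \cite[\S\S7--11, 26, 27]{T2} by classifying elliptic triplets and proving local intertwining relations. Here one comparison treats all discrete parameters of $\SO_4$ together.

Third, all our real components are properly induced, and one Poincar\'e series gives every globalization of generic representations. So we need no twisted character identities for real discrete series and no limit multiplicity theorem. The one Levi term that occurs is evaluated without normalizing factors.

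Several ideas are borrowed. From \cite{T2} we keep the canonical extension, the norm computation in Lemma~\ref{lem:norm}, the choice of global data that are induced at auxiliary places, and the strategy of Section~\ref{sec:stable}. The use of the Spin $L$-function there goes back to \cite[\S8.4]{GSb}. Separation of signs by integral multiplicities follows \cite[\S6.6]{Art}. Lemma~\ref{lem:forms} is in the spirit of \cite[\S9]{Sha}. Proposition~\ref{prop:glob} adapts \cite[Appendix A]{ILM}, and Proposition~\ref{prop:E6} adapts the restriction method of \cite{BS,Pra}. No result of \cite{T2} is used.

\begin{remark}
We rely on the same foundations as \cite{T2}: the results of Arthur and Xu, and the stabilization \cite{MW16} with its twisted weighted fundamental lemma. See the introduction of \cite{GST} for their present status.

One input needs a comment. The introduction of \cite{GS20} states its criterion for lifting from $\PGSp_6$ to $\rG_2$ over $\Q$, because Pollack's integral was written over $\Q$. Its Siegel--Weil formula is proved over totally real fields. We use the criterion over totally real fields, as do \cite{T2} and the construction of the enhancements in \cite[\S8.4]{GSb}. It enters only through Proposition~\ref{prop:SW}.
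\end{remark}

\begin{remark}\label{rem:convention}
When the component group is $\mu_3$, the labels of the two nongeneric members depend on a convention, which amounts to a choice between $s$ and $s^{-1}$. In \cite{T2} the two members are interchanged as needed for each $\phi$. We show that one choice works for all $\phi$.
\end{remark}

\part{Preliminaries}

\section{General notation and assumptions}

\subsection{Groups and parameters}

Local fields are $p$-adic or real, and $F$ is always $p$-adic. The pinned automorphisms of $D$ form a group $S_3$, generated by $\theta$ and an involution $\theta_0$ coming from $\mathrm O_8$. The fixed group of $\theta$ in $\widehat D=\Spin_8(\C)$ is $\widehat G$. We write $\iota$ for the natural embeddings of dual groups.

Let $\Std$ be the seven-dimensional representation of $\widehat G$. The three eight-dimensional representations of $\widehat D$ all restrict to $\one\oplus\Std$. The \emph{standard parameter} of a representation of $D$ is the parameter of its restriction to $\SO_8$. A parameter $\phi$ of $G$ is determined by $\Std\phi$ \cite{Gri,Lar}. Let $\cS_\phi$ be the component group of its centralizer. All parameters below are \emph{generic}, meaning that the exponents of $\Std\phi$ lie in $(-\frac12,\frac12)$.

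For a linear combination $\Theta$ of irreducible characters, let $\Theta[\sigma]$ be the coefficient of $\sigma$. The \emph{support} of $\Theta$ is the set of $\sigma$ with $\Theta[\sigma]\ne0$.

A non-discrete $\phi$ is the parameter of an irreducible generic representation $\delta$ of a proper Levi subgroup $M$, which is $\GL_2$ or a torus. Put $I(\phi)=\Ind_M^G\delta$. This character is stable. It contains its generic constituent once, and also its spherical constituent once if it is unramified.

\subsection{Endoscopic groups}

The elliptic endoscopic groups of $G$ are $G$, $\SO_4$ and $\PGL_3$. Those of $\wD$ are $G$, $\SO_4$ and $\SL_3$ \cite{Gan}. The dual group of $\SO_4$ is the centralizer of an involution $s$ in $\widehat G$, and also of $s\theta$ in $\widehat D$.

A parameter $\phi_H$ of $H=\SO_4$ is given by a pair $(\pi_1,\pi_2)$ of representations of $\GL_2$ with equal central characters, up to a common twist. We have
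\[
\Std\iota\phi_H=(\phi_{\pi_1}\otimes\phi_{\pi_2}^\vee)\oplus\Ad\phi_{\pi_1},
\]
and $s$ acts by $-1$ on the first summand and by $1$ on the second. The stable character $S_{\phi_H}$ is the restriction of $\pi_1\boxtimes\pi_2$ from $\GSO_4$, which is multiplicity free \cite[\S8]{GeT}. For $H=\PGL_3$, the character $S_{\phi_H}$ is the generic representation with parameter $\phi_H$.

We use Whittaker-normalized transfer factors and the measures of \cite[I.2.4]{MW16}.

\section{Exceptional theta correspondences for $\rG_2$}

Fix a cubic division algebra $\Delta$ over $F$. For a discrete series $\tau$ of $\PGL_3(F)$, let $\tau^\Delta$ be its Jacquet--Langlands transfer to $\mathrm P\Delta^\times$.

\begin{theorem}[\cite{GSa,GSb}]\label{thm:GS}
The following hold over $F$.
\begin{enumerate}
\item The theta correspondences of $G$ with $\PGSp_6$, $\PGL_3\rtimes\Z/2\Z$ and $\mathrm P\Delta^\times$ are one-to-one. A lift of $\sigma$ to $\PGSp_6$ has standard parameter $\Std\phi_\sigma$. If $\sigma$ corresponds to $\tau$ or $\tau^\Delta$, then $\phi_\sigma=\iota\phi_\tau$.
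\item A tempered packet has exactly one generic member, and its enhancement is trivial. If $\phi$ is tempered and not discrete, then $I(\phi)=\sum_{\sigma\in\Pi_\phi}\sigma$ and $|\Pi_\phi|=|\cS_\phi|\le2$.
\item Let $\phi$ be discrete with $\one\not\subset\Std\phi$. We say that $\phi$ is of \emph{$\PGSp_6$-type}. Then $\cS_\phi$ is an elementary abelian $2$-group, and $\sigma\mapsto\rho_\sigma$ is a bijection from $\Pi_\phi$ onto its dual.
\item Any other discrete $\phi$ is of \emph{$\PGL_3$-type}: $\phi=\iota\phi_\tau$ for a discrete series $\tau$, unique up to duality.
\begin{itemize}
\item If $\tau\not\cong\tau^\vee$, then $\cS_\phi=\mu_3$. The packet consists of the generic lift of $\tau$ and of those lifts of $\tau^\Delta$ and $(\tau^\vee)^\Delta$ that are nonzero. Both are nonzero if $p\ne3$.
\item If $\tau\cong\tau^\vee$, then $\cS_\phi=S_3$. The members $\sigma(\one)$ and $\sigma(\sgn)$ are the lifts of the two extensions of $\tau$, and $\sigma(\mathrm{std})$ is the lift of $\tau^\Delta$.
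\end{itemize}
\item Every nongeneric discrete series is supercuspidal, except the member $\sigma(\mathrm{std})$ for $\tau=\St$. A discrete series whose parameter is trivial on $\SL_2(\C)$ is supercuspidal. A generic supercuspidal representation of $\PGSp_6$-type has an irreducible supercuspidal big theta lift to $\PGSp_6$.
\item The real part of the cuspidal support of a discrete series pairs with the weights of $\Std$ into $\frac12\Z$.
\end{enumerate}
\end{theorem}

Part (6) can be read off from \cite[Propositions 3.1, 3.2]{GSa}.

\section{The distinguished $L$-packets and canonical extensions}

We use Xu's packets for $D$ whose standard parameter is generic and contains $\one$. They have the following properties \cite[Proposition 3.11, Theorem 4.6]{Xu18}, \cite[\S2]{Xu25}.
\begin{itemize}
\item Each member $\pi$ is $\theta_0$-stable. It carries a character $\langle\cdot,\pi\rangle$ of the component group.
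\item Let $\delta$ be an irreducible generic representation of a Levi subgroup of type $A$. If its parameter is of the kind just described, then the constituents of $\Ind\delta$ occur once and form a packet.
\item A non-tempered packet consists of irreducible standard modules.
\item Over $\R$, the packets are those of Langlands.
\end{itemize}
Write $\vartheta$ for the composite of the theta lifts from $G$ to $\PGSp_6$ and from $\PGSp_6$ to $D$. It is injective where it is nonzero.

\begin{theorem}[{\cite[Propositions 3.58, 6.6]{T1}}]\label{thm:dist}
The following hold over $F$.
\begin{enumerate}
\item For tempered $\phi$, the distinguished packet $X_\phi$ is a Xu packet with standard parameter $\one\oplus\Std\phi$. Its members are $S_3$-stable.
\item A tempered Xu packet that has a $\theta$-stable member, and whose standard parameter contains $\one$, is $X_\phi$ for a unique $\phi$.
\item If $\phi$ is discrete of $\PGSp_6$-type, then $X_\phi$ consists of discrete series, and $\vartheta\colon\Pi_\phi\to X_\phi$ is a bijection. Moreover $\langle s,\vartheta\sigma\rangle=\rho_\sigma(s)$.
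\end{enumerate}
\end{theorem}

The last equality combines the definition of $\rho_\sigma$ in \cite[\S8.3]{GSb} with \cite[Theorem 4.3]{AG}.

\begin{lemma}\label{lem:can}
An irreducible $S_3$-stable representation $\pi$ of $D$, local or adelic, extends to $D\rtimes S_3$. The resulting representation $\widetilde\pi$ of $\wD$ does not depend on the extension. In the adelic case it is the tensor product of the local ones.
\end{lemma}

\begin{proof}
An extension exists because $H^2(S_3,\C^\times)=0$. Two extensions differ by a character of $S_3$, and such a character is trivial on $\theta$. For the last assertion, take the tensor product of local extensions that fix almost all spherical vectors.
\end{proof}

For a Xu packet $X$ as above, put
\[
J(X)=\sum_\pi\widetilde\pi,\qquad J(X,s)=\sum_\pi\langle s,\pi\rangle\,\widetilde\pi,
\]
where $\pi$ runs over the $\theta$-stable members. These members are $S_3$-stable. Put $J_\phi=J(X_\phi)$ and $J_{\phi,s}=J(X_\phi,s)$.

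We use Lemma~\ref{lem:can} in the following way. Suppose that $S_3$ acts, compatibly with $D$, on a multiplicity-free sum of $\theta_0$-stable irreducible representations. Then the twisted character is the sum of the $\widetilde\pi$ over the $\theta$-stable summands, however the action was constructed.

\part{Local harmonic analysis}

\section{Preliminaries on endoscopic transfer}

We use two general facts \cite[I.3, I.4.11, I.4.17, IV.3, XI.4]{MW16}.
\begin{enumerate}
\item[(T1)] Transfer takes stable virtual characters to virtual characters. It respects infinitesimal characters and commutes with parabolic induction. For the Whittaker normalization, see \cite[Lemma 1.8]{GST}.
\item[(T2)] Over $F$, transfer maps the cuspidal functions on $G$, or on $\wD$, isomorphically onto the sum of the stable cuspidal spaces of the elliptic endoscopic groups $H$. Dually, the space of elliptic tempered virtual characters is the orthogonal sum of the transfers of the stable elliptic spaces. Transfer from $H$ multiplies the elliptic inner product by $|Z(\widehat H)|$.
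\end{enumerate}
Over $\R$, our test functions for $\wD$ vanish on the non-split components of the $K$-space.

Put $\wT=\wT_G$. The transfer factor of this datum is $1$. Indeed, the endoscopic element is trivial, every restricted root comes from $G$, and the two $L$-embeddings compared by $\Delta_{\mathrm{III}}$ coincide \cite{KS}. The Weyl integration formula therefore gives
\begin{equation}\label{eq:norm}
(\wT\Theta)(\gamma)=\Theta(N\gamma)
\end{equation}
for a stable virtual character $\Theta$ and a strongly regular $\gamma$ with norm $N\gamma$. The same holds for Levi subspaces.

\begin{lemma}\label{lem:inj}
The map $\wT$ is injective on stable distributions over $F$, and on stable virtual characters over $\R$.
\end{lemma}

\begin{proof}
Over $F$, the transfer of test functions is surjective (compare \cite[Proposition 4.7]{Gan}). To see this, filter both sides by parabolic descent \cite[I.4.2]{MW16}. The $\theta$-stable standard Levi subgroups $L$ of $D$ correspond to the standard Levi subgroups $M$ of $G$, with the same relative Weyl groups. On each graded piece we get the Weyl-invariant part of cuspidal transfer from $L\rtimes\theta$ to $M$, which is surjective by \cite[I.4.11]{MW16}.

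Over $\R$, every maximal torus of $G$ is the torus of coinvariants $T_\theta$ of a $\theta$-stable maximal torus $T$ of $D$ \cite[\S3.3]{KS}. The isogeny $T^\theta\to T_\theta$ has degree $3$, so it is surjective on real points. Hence every strongly regular element is a norm, and \eqref{eq:norm} applies.
\end{proof}

\begin{lemma}\label{lem:descent}
Work over $F$ or $\R$.
\begin{enumerate}
\item Let $\phi$ be non-discrete. There is a Xu packet $X$ with standard parameter $\one\oplus\Std\phi$ and a $\theta$-stable member, such that $J(X)=\wT I(\phi)$.
\item Let $X$ be a Xu packet with a $\theta$-stable member, whose standard parameter is generic and contains $\one$. Then this parameter is $\one\oplus\Std\phi$ for a unique $\phi$. If $\phi$ is non-discrete, then $J(X)=\wT I(\phi)$.
\item Let $\phi=\iota\phi_H$, where $\phi_H$ is a non-discrete parameter of $H=\SO_4$ or $\PGL_3$. Then $s$ lies in the identity component of the centralizer of $\phi$, and $T_H(S_{\phi_H})=I(\phi)$. For $H=\SO_4$, we also have $\wT_H(S_{\phi_H})=\wT I(\phi)$.
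\end{enumerate}
\end{lemma}

\begin{proof}
(1) A proper $\theta$-stable standard Levi subgroup $L$ is a quotient of $Y^3\times Y'$ by a split central torus, where $(Y,Y')$ is $(\GL_1,\GL_1)$, $(\GL_1,\GL_2)$ or $(\GL_2,\GL_1)$. The group $S_3$ permutes the copies of $Y$. The corresponding $M$ is a quotient of $Y\times Y'$, and the norm multiplies the three $Y$-coordinates.

An irreducible representation $\delta=y\otimes y'$ of $M$ gives the representation $\delta^D=y\otimes y\otimes y\otimes y'$ of $L$. Every $\theta$-stable irreducible representation of $L$ has this form. Let $S_3$ permute the tensor factors. The twisted character of $\delta^D$ is then $\delta\circ N$, which is the transfer of $\delta$.

By (T1), $\wT I(\phi)$ is the twisted character of $\Ind_L^D\delta^D$ for the induced action of $S_3$. The constituents form a Xu packet $X$, whose generic member is $\theta$-stable. Lemma~\ref{lem:can} identifies the twisted character with $J(X)$.

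(2) Let $\pi\in X$ be $\theta$-stable. If $X$ is not tempered, then the Langlands data of $\pi$ are $\theta$-stable. Thus $\pi=\Ind_L^D\delta^D$ for some $\delta$, and $X$ is a packet as in (1). If $X$ is tempered and the field is $F$, apply Theorem~\ref{thm:dist}(2) both to $X$ and to the packet in (1).

Finally let $X$ be tempered and real. The Langlands parameter of $\pi$ fixes a nonzero vector in the standard representation. Since $\pi$ is $\theta$-stable, it also fixes one in a half-spin representation. The fixed spaces are nondegenerate, so we may take both vectors non-isotropic. Their common stabilizer is conjugate to $\widehat G$. Hence $X$ is the Langlands packet of some $\iota\phi$. For non-discrete $\phi$ it is the packet in (1).

(3) The parameter $\phi_H$ factors through a proper Levi subgroup of $\widehat H$. This is also a Levi subgroup $\widehat M$ of $\widehat G$. Its center is connected and contains $s$. The endoscopic data induced on $M$ and on $L\rtimes\theta$ are therefore the principal ones. Now apply (T1).
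\end{proof}

\section{Elliptic characters}

In this section the fields are $p$-adic. The elliptic space of $G$ has a basis consisting of the discrete series and the differences $\sigma_+-\sigma_-$ attached to the non-discrete packets $\{\sigma_+,\sigma_-\}$. So an elliptic character with nonnegative coefficients involves only discrete series.

\subsection{The elliptic norm of a distinguished packet}

Let $L_3$ be the Levi subgroup of $D$ with simple roots $\alpha_1,\alpha_2$, where $\alpha_2$ is the central node. Representations of $\PGL_3=L_3/Z(L_3)$ will be viewed as representations of $L_3$.

Identify $W(D_4)\rtimes S_3$ with $W(F_4)$, and let $\Gamma$ be the pointwise stabilizer of $\alpha_1$ and $\alpha_2$. It is the Weyl group of the orthogonal root system, which is of type $A_2$ and consists of short roots. Hence $\Gamma$ maps isomorphically onto $S_3$, and it acts on the plane $\mathfrak a_{L_3}$ by the reflection representation. It fixes every representation $\tau$ of $\PGL_3$.

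The relative Weyl group of $L_3$ in $D$ is $\{1,r\}$. Here $r$ acts by $-1$ on $\mathfrak a_{L_3}$, commutes with $\Gamma$, and sends $\tau$ to $\tau^\vee$. The element $\gamma\in\Gamma$ above $\theta$ is a rotation of order three, so
\begin{equation}\label{eq:det}
\det(1-\gamma\mid\mathfrak a_{L_3})=3 .
\end{equation}
For generic unitary $\tau$, over $F$ or $\R$, the constituents of $\Ind_{L_3}^D\tau$ form a Xu packet with standard parameter $\one\oplus\one\oplus\phi_\tau\oplus\phi_\tau^\vee$. Its generic member is $\theta$-stable, because $\gamma$ fixes $\tau$.

\begin{lemma}\label{lem:norm}
For discrete $\phi$, the characters $J_\phi$ are elliptic and pairwise orthogonal, and $\|J_\phi\|^2=|\cS_\phi|$.
\end{lemma}

\begin{proof}
We use the orthogonality relations \cite[7.3]{MW18}. For $\PGSp_6$-type, $J_\phi$ is a sum of $|\cS_\phi|$ twisted discrete series characters, and these are orthonormal.

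Let $\phi=\iota\phi_\tau$. By Theorem~\ref{thm:dist}(2), $X_\phi$ is the set of constituents of $\Ind_{L_3}^D\tau$. Since $r$ is not a reflection, the $R$-group $R$ is the whole stabilizer of $\tau$ in $\{1,r\}$. The unitary intertwining operators of $\Gamma$ give a projective action of $S_3$, which we may linearize. By Lemma~\ref{lem:can}, $J_\phi$ is the character of the elliptic triplet $(L_3,\tau,\gamma)$, up to a scalar of modulus one. Its squared norm is $|R|\det(1-\gamma)=3|R|=|\cS_\phi|$.

Distinct packets are disjoint, which gives the orthogonality.
\end{proof}

\subsection{The support of an endoscopic transfer}

\begin{lemma}\label{lem:forms}
Let $H=\SO_4$ or $\PGL_3$.
\begin{enumerate}
\item If $\phi_H$ is discrete, then $\sum_{\sigma\text{ generic}}T_H(S_{\phi_H})[\sigma]=1$.
\item An elliptic character $\Theta$ of $G$ that is orthogonal to all stable elliptic characters and has nonnegative coefficients is zero.
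\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a virtual character $\Theta$ of a split group with Weyl group $W$, put
\[
g(\Theta)=|W|^{-1}\lim_{t\to1}|\mathrm{Disc}(t)|^{1/2}\,\Theta(t),
\]
where $t$ runs over regular elements of the split torus and $\mathrm{Disc}$ is the Weyl discriminant. For a group with connected center, $g(\sigma)$ is the dimension of the space of Whittaker functionals of $\sigma$ \cite{MW87,Var}, \cite[Propositions 4.5.1, 4.8.1]{BP}. Applying this to $\PGL_3$ or $\GSO_4$ gives $g(S_{\phi_H})=1$.

The transfer factor is $1$ on the split torus. So the normalized character of $T_H(\Theta)$ at $t$ is the sum of the normalized characters of $\Theta$ at the points $wt$, for $w\in W_H\backslash W$. Hence $g(T_H\Theta)=g(\Theta)$.

(2) Let $f$ be a cuspidal function representing the linear form $\langle\,\cdot\,,\Theta\rangle$ on the elliptic space. Its stable orbital integrals vanish by (T2). Hence $f(1)=0$, since evaluation at $1$ is a stable distribution \cite{Kot}. The Plancherel formula now gives $\sum_\sigma\Theta[\sigma]\deg\sigma=0$. As $\Theta$ involves only discrete series, it is zero.
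\end{proof}

\begin{lemma}\label{lem:support}
Let $A_0,\dots,A_n$ and $B_0,\dots,B_n$ be virtual characters of $G$ over two $p$-adic fields. Suppose that $B_1,\dots,B_n$ are linearly independent, elliptic, and orthogonal to the stable elliptic characters. If $\sum_jA_j\otimes B_j$ has nonnegative coefficients, then each $A_j$ is supported in the support of $A_0$.
\end{lemma}

\begin{proof}
If $A_0[\sigma]=0$, then $\sum_{j\ge1}A_j[\sigma]B_j$ has nonnegative coefficients. It vanishes by Lemma~\ref{lem:forms}(2), so every $A_j[\sigma]$ is zero.
\end{proof}

\part{Global representation theory}

From now on, $k$ is a totally real number field with adele ring $\A$. By Krasner's lemma and approximation, we may choose $k$ with any prescribed number of places whose completion is $F$.

\section{A globalization result for generic representations}

Over a $2$-adic field $k_u$, there is a parameter of $G$ on whose Weil group $\Std$ is irreducible. Indeed, $\widehat G$ contains the group $(\Z/2\Z)^3\rtimes\Z/7\Z$, which acts irreducibly on $\Std$. Let $K/k_u$ be unramified of degree $7$. The Galois module $K^\times$ surjects onto the additive group of the residue field of $K$. By the normal basis theorem, it also surjects onto $(\Z/2\Z)^3$ with a faithful action of $\Z/7\Z$. Class field theory then gives an extension of $k_u$ with the required Galois group.

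Call the generic member of the resulting packet \emph{primitive}. It is supercuspidal by Theorem~\ref{thm:GS}(5), and its component group is trivial.

\begin{proposition}\label{prop:glob}
Let $Y$ be $G$, $\PGL_3$ or $\GL_2$. For $Y=\GL_2$, fix a unitary central Hecke character $\omega$ with $\omega_w(-1)=1$ at all real places. Let $V$ be a finite set of finite places. For $w\in V$, let $\sigma_w$ be a generic discrete series of $Y(k_w)$, with central character $\omega_w$ if $Y=\GL_2$. Assume that $\sigma_u$ is supercuspidal for some $u\in V$, and primitive if $Y=G$.

Then there is a globally generic cuspidal representation $\Sigma$ of $Y(\A)$ with the following properties.
\begin{enumerate}
\item $\Sigma_w=\sigma_w$ for $w\in V$.
\item $\Sigma_w$ is spherical at every real place.
\item At the other finite places, $\Sigma_w$ is unramified if $Y\ne\GL_2$, and a principal series if $Y=\GL_2$.
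\item If $Y=G$, there is a cuspidal representation $\Pi_7$ of $\GL_7(\A)$ with parameter $\Std\phi_{\Sigma_w}$ at every finite place $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (4) for every globally generic cuspidal $\Sigma$ with $\Sigma_u=\sigma_u$. Its theta lift to $\PGSp_6$ is nonzero and globally generic \cite{GRSa}, \cite[Theorem A.9]{HKT}. The lift is cuspidal, because it is supercuspidal at $u$. A generic summand has a generic Arthur parameter, which is compatible with the local parameters \cite{CKPSS,Art}. This parameter is irreducible at $u$, hence cuspidal. Theorem~\ref{thm:GS}(1) gives (4).

Let $B=TN$ be a Borel subgroup of $Y$ and $Z$ the center. Put $V'=V\setminus\{u\}$. Fix a generic character $\psi$ of $N(k)\backslash N(\A)$ that is trivial on all $N(\mathcal O_w)$. Consider smooth functions $f=\otimes f_w$ on $Y(\A)$ that transform on the left by $\psi\omega$ under $NZ$, have compact support modulo $NZ$, and are of the following form.
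\begin{itemize}
\item $f_u$ is a nonzero Whittaker function of $\sigma_u$, and $f_w$ is arbitrary for $w\in V'$.
\item At any other finite place, $f_w$ is supported on $NZK_w$ and is right invariant under the standard maximal compact subgroup $K_w$. If $\omega_w$ is ramified, we instead take for $K_w$ the group $\Gamma_0$ of the conductor of $\omega_w$, acting through $\omega_w$.
\item $f_\infty$ is right $K_\infty$-invariant and supported in $NZaUK_\infty$. Here $U$ is a fixed compact neighborhood of $1$ in $T(k_\infty)^\circ$, and $a\in T(k_\infty)^\circ$.
\end{itemize}
The Poincar\'e series $P_f(g)=\sum_{x\in NZ(k)\backslash Y(k)}f(xg)$ is square integrable. It is cuspidal because of $f_u$, and it is orthogonal to all cusp forms whose Whittaker function vanishes. So it lies in a Hilbert sum $\mathcal H$ of globally generic cuspidal representations that have component $\sigma_u$ at $u$ and satisfy (2) and (3). For $\GL_2$ we use here that a generic representation with the same conductor as its central character is a principal series.

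Fix $f_{V'}$ and a compact set $C\subset Y(k_{V'})$, and take $a$ deep in the positive chamber. Unfold $\langle gP_f,P_f\rangle$ for $g\in C$. By reduction theory only the terms $x\in B(k)$ contribute. Integration over $N(k)\backslash N(\A)$ removes the non-central elements of $T(k)$, since they do not fix $\psi$. Thus $\langle gP_f,P_f\rangle$ is a fixed positive multiple of $\langle gf_{V'},f_{V'}\rangle$ on $C$.

It follows that $\mathcal H\ne0$ and that $\mathcal H$ weakly contains $L^2(NZ\backslash Y(k_{V'}),\psi\omega)$. The latter contains $\sigma_{V'}$ \cite[Appendix A]{ILM}. So $\sigma_{V'}$ is a limit, in the Fell topology, of the components of representations $\Sigma_n\subset\mathcal H$.

Fix $w\in V'$. After passing to a subsequence, $\Sigma_{n,w}$ is a Langlands subquotient of $\Ind_M^Y(\delta\chi_n)$, where $\delta$ is a fixed discrete series and $\chi_n$ is unramified. The weights of the standard representation, evaluated on $\operatorname{Re}\chi_n$, are local exponents of a unitary cuspidal representation of $\GL_2$, $\GL_3$ or $\GL_7$. By \cite{MS} they are bounded in absolute value by a constant less than $\frac12$. We may therefore assume that $\chi_n\to\chi$. Then $\sigma_w$ is a subquotient of $\Ind_M^Y(\delta\chi)$ \cite{Tad}.

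The real parts of the cuspidal supports of $\sigma_w$ and $\delta$ pair with these weights into $\frac12\Z$. For $G$ this is Theorem~\ref{thm:GS}(6), and for general linear groups it is standard. Hence so does $\operatorname{Re}\chi$, and the bound forces $\operatorname{Re}\chi=0$. Since $\sigma_w$ is a discrete series, $M=Y$. As the central character is fixed, $\Sigma_{n,w}=\sigma_w$ for large $n$.
\end{proof}

\section{On global theta lifting}

\subsection{Lifting from $\PGSO_8$ to $\rG_2$}

\begin{proposition}\label{prop:SW}
Let $\Pi$ be a cuspidal representation of $D(\A)$ whose Hecke family comes from a family $c$ in $\widehat G$. Suppose that its standard lift is an isobaric sum of unitary cuspidal representations that contains $\one$ once. Then some form $G'$ of $G$ has a cuspidal representation $\Sigma$ with Hecke family $c$ such that $\vartheta\Sigma_w=\Pi_w$ at all finite places.
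\end{proposition}

\begin{proof}
The partial standard $L$-function of $\Pi$ has a pole at $1$. So its theta lift to $\PGSp_6$ is nonzero \cite[Corollary 7.9]{GTa}. A nonzero lift to a smaller symplectic group would produce the Satake eigenvalue $q_w$, contradicting the Jacquet--Shalika bound. By the tower property, the lift is cuspidal.

Its Satake parameters map to those of $\Pi$ \cite[Proposition 8.8]{ChG}. Hence its Spin $L$-function is a half-spin $L$-function of $\Pi$. This equals the standard one, because $c$ lies in $\widehat G$.

We now use the criterion \cite[Theorem 10.1]{GS20}: a cuspidal representation of $\PGSp_6$ whose partial Spin $L$-function has a pole at $1$ has a nonzero cuspidal theta lift to a form of $G$. Local Howe duality identifies the finite components of this lift.
\end{proof}

\subsection{Lifting between $\rG_2$ and forms of $\PGL_3$}

Let $A$ be a central simple $k$-algebra of degree three, split outside two finite places $v,u$. Let $E$ be the associated adjoint group of type $E_6$, which contains $G\times\mathrm PA^\times$. Its minimal representation $\Omega=\otimes\Omega_w$ is realized on a space of smooth functions of uniform moderate growth on $E(k)\backslash E(\A)$ \cite{GRSb}, \cite[\S14.3]{GS22}.

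\begin{proposition}\label{prop:E6}
For $w=v,u$, let $\sigma_w\otimes\tau_w$ be an irreducible quotient of $\Omega_w$. Assume that $\sigma_v$ and $\tau_u$ are supercuspidal. Then there are cuspidal representations $\Sigma$ of $G(\A)$ and $\tau'$ of $\mathrm PA^\times(\A)$ with the following properties.
\begin{enumerate}
\item $\Sigma_v=\sigma_v$, $\Sigma_u=\sigma_u$ and $\tau'_u=\tau_u$.
\item $\tau'_v=\tau_v$ if $A$ is a division algebra, and $\tau'_v\in\{\tau_v,\tau_v^\vee\}$ otherwise.
\item $\tau'$ is unramified at all other finite places, and $c(\Sigma)=\iota c(\tau')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\sigma_v$-isotypic part of $\Omega_v$ and the $\tau_u$-isotypic part of $\Omega_u$ are nonzero direct summands. Choose nonzero vectors $\varphi_v$ and $\varphi_u$ in them. At each other finite place, choose a nonzero $\varphi_w$ fixed by $\PGL_3(\mathcal O_w)$, almost always the spherical vector. Such vectors exist because unramified tempered representations of $\PGL_3$ have nonzero theta lifts. Let $\varphi_f$ be the tensor product.

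We claim that some $\varphi=\varphi_\infty\otimes\varphi_f$ does not vanish identically on $\mathrm PA^\times(\A)$. Suppose otherwise, and let $E'$ be the simply connected cover of $E$. For $x\in E'(k)$, $e\in E'(k_\infty)$ and $h\in\mathrm PA^\times(\A)$, we then have
\[
\varphi(xeh)=(h_\infty^{-1}eh_\infty\cdot\varphi)(h)=0 .
\]
By strong approximation, $\varphi$ vanishes on the image of $E'(\A)\cdot\mathrm PA^\times(\A)$.

The preimage of $\mathrm PA^\times$ in $E'$ is $\SL_1(A)$, whose center is the center $\mu_3$ of $E'$. So the connecting map $E(k_w)\to k_w^\times/k_w^{\times3}$ restricts to the reduced norm on $\mathrm PA^\times(k_w)$, and this restriction is surjective. The set on which $\varphi$ vanishes is therefore dense in $E(\A)$. Thus $\varphi=0$ for all $\varphi_\infty$, which is absurd.

The restriction of such a $\varphi$ to $G(\A)\times\mathrm PA^\times(\A)$ is nonzero. It is cuspidal in both variables, by the choices at $v$ and $u$. Hence it is rapidly decreasing \cite[I.2.12]{MW95}, and it has a nonzero projection to some cuspidal $\Sigma\otimes\tau'$. By construction $\Sigma_v=\sigma_v$, $\tau'_u=\tau_u$, and $\tau'$ is unramified at the other finite places. At every finite place, $\Sigma_w\otimes\tau'_w$ is a quotient of $\Omega_w$. Theorem~\ref{thm:GS}(1) gives the remaining assertions.
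\end{proof}

\part{Global harmonic analysis}

\section{Discrete parts of the trace formulas}

Let $c$ be a Hecke family in $\widehat G$. Suppose that $\one\oplus\Std c$ is the Hecke family of an isobaric representation $\psi$ of one of the following types.
\begin{enumerate}
\item[(A)] $\psi=\one\boxplus\Pi_7$, with $\Pi_7$ cuspidal.
\item[(B)] $\psi=\one\boxplus\Ad\Pi_1\boxplus(\Pi_1\boxtimes\Pi_2^\vee)$, with all summands cuspidal. Here $c$ comes from a pair $(\Pi_1,\Pi_2)$ of cuspidal representations of $\GL_2$ with the same central character.
\item[(C)] $\psi=\one\boxplus\one\boxplus\tau\boxplus\tau^\vee$. Here $c$ comes from a cuspidal representation $\tau\not\cong\tau^\vee$ of $\PGL_3$.
\end{enumerate}
In case (B), put $H=\SO_4$ and let $S_{H,w}$ be the stable character of $(\Pi_{1,w},\Pi_{2,w})$. In case (C), write $T$ for $T_{\PGL_3}$.

Let $R_c$ be the character of the discrete spectrum of $G$ at $c$. Let $S_c$ be the part at $c$ of the stable discrete distribution of $G$, and $\wI_c$ that of the discrete part of the trace formula for $\wD$. All three decompose according to infinitesimal characters. For a fixed infinitesimal character, their real factors are virtual characters. So Lemma~\ref{lem:inj} applies to them, one place at a time.

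\begin{lemma}\label{lem:stab}
We have the following identities.
\[
\begin{array}{lll}
\mathrm{(A)}&R_c=S_c,&\wI_c=\wT S_c,\\[3pt]
\mathrm{(B)}&R_c=S_c+\frac12\bigotimes_wT_H(S_{H,w}),&\wI_c=\wT S_c+\frac12\bigotimes_w\wT_H(S_{H,w}),\\[3pt]
\mathrm{(C)}&R_c=S_c+\frac13\bigl(\bigotimes_wT(\tau_w)+\bigotimes_wT(\tau_w^\vee)\bigr),\quad&\wI_c=\wT S_c.
\end{array}
\]
The identities in the first column also hold, after transfer, for the inner forms of $G$.
\end{lemma}

\begin{proof}
In both stabilizations \cite[X.8.1]{MW16}, an elliptic endoscopic group $H'$ has coefficient $|Z(\widehat{H'})|^{-1}$. The Hecke families that occur for $H'\ne G$ come from automorphic representations of $\GL_2\times\GL_2$ or $\GL_3$. We compare isobaric decompositions.

The cuspidal summands of $\psi$ of degree at least three have total degree at least six. For a family coming from a proper Levi subgroup of $G$, or from a non-cuspidal representation of $\GL_3$, this total is at most three. So these families do not contribute.

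A cuspidal $\tau'$ cannot contribute through $\SL_3$. Indeed, $L^S(s,\tau'\times\tau'^\vee)/\zeta^S(s)$ is regular at $1$, whereas $L^S(s,\psi)$ has a pole there. Through $\PGL_3$, it contributes only in case (C), with $\tau'=\tau$ or $\tau^\vee$, and then with multiplicity one.

A family $c_H$ of $\SO_4$ gives $\psi=\one\boxplus\psi_3\boxplus\psi_4$, with $\psi_d$ self-dual of degree $d$ \cite{Ram}. This happens only in case (B). There $\psi_3$ and $\psi_4$ are determined by $\psi$, and they determine $c_H$. Since $\psi_4$ is cuspidal, no Levi or endoscopic term of $\SO_4$ occurs at $c_H$. The stable term is thus the character of the discrete spectrum at $c_H$. That spectrum is multiplicity free and consists of constituents of the restriction of $\Pi_1\boxtimes\Pi_2$ \cite[\S6.3]{LM}, \cite[\S5.1]{GeT}. Being stable, it is invariant under $\GSO_4(\A)$, so it contains all the constituents. Its character is $\bigotimes_wS_{H,w}$.
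\end{proof}

\begin{lemma}\label{lem:spec}
Suppose in cases \textup{(A)} and \textup{(B)} that $\wI_c\ne0$. Then there are Xu packets $X_w$, each with standard parameter $\psi_w$ and a $\theta$-stable member, such that
\[
\wI_c=\begin{cases}
\bigotimes_wJ(X_w)&\text{in case \textup{(A)}},\\[2pt]
\frac12\bigl(\bigotimes_wJ(X_w)+\bigotimes_wJ(X_w,s)\bigr)&\text{in case \textup{(B)}},\\[2pt]
\frac13\bigotimes_wJ(X_w)&\text{in case \textup{(C)}}.
\end{cases}
\]
In case \textup{(A)}, every member of $\bigotimes_wX_w$ occurs in the discrete spectrum of $D$. In case \textup{(B)}, the members with $\prod_w\langle s,\Pi_w\rangle=1$ occur.
\end{lemma}

\begin{proof}
Let $\lambda$ be the similitude character and $\eta$ a quadratic Hecke character. Twisting by $\eta\circ\lambda$ multiplies the half-spin Satake parameters by $\eta$. Suppose that a representation and its twist both have Hecke family $c$. Then $\psi\otimes\eta\cong\psi$, and comparing summands of degree one gives $\eta=1$.

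In cases (A) and (B), $\psi$ is a discrete parameter for $\SO_8$, so no proper Levi subgroup contributes \cite{Art}. Its component group is trivial in case (A). In case (B) it is $\{1,s\}$, and it is also the component group for $D$, because $\Pi_1\boxtimes\Pi_2^\vee$ has trivial central character.

By \cite[Theorem 1.1]{Xu25}, the discrete spectrum of $D$ with standard lift $\psi$ is the sum, over all $\eta$, of the twists of the members with trivial pairing in one global packet. Only one twist has Hecke family $c$. So the part at $c$ is multiplicity free, and $S_3$ acts on it. Lemma~\ref{lem:can} gives the formulas.

In case (C), only the Levi subgroup $L_3$ can contribute, since $\tau$ is not self-dual. The inducing representation is a twist of $\tau$ or $\tau^\vee$ by some $\eta\circ\lambda$, and again $\eta=1$. Both $\tau$ and $\tau^\vee$ are fixed by $\gamma$ and not by $r\gamma$. By \eqref{eq:det}, each has coefficient $\frac12\cdot\frac13$ in the discrete part \cite[X.5.1]{MW16}, and the two terms are equal.

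By Langlands' functional equations, the global intertwining operators of $\Gamma$ define an action of $S_3$ on $\Ind_{L_3}^D\tau$. The operator in the trace formula is the action of $\theta$. Let $X_w$ be the set of constituents of $\Ind_{L_3}^D\tau_w$, and apply Lemma~\ref{lem:can}.
\end{proof}

We will repeatedly meet a finite set $V$ of finite places, outside which the local parameters $\phi_w$ are non-discrete. Put $I^V=\bigotimes_{w\notin V}I(\phi_w)$.

\begin{lemma}\label{lem:coeff}
Suppose that $R_c=\Theta\otimes I^V$, where $\Theta$ is a virtual character of $G(k_V)$.
\begin{enumerate}
\item Each $\Theta[\sigma_V]$ is a nonnegative integer. It is positive exactly when $\sigma_V$ is the component at $V$ of a constituent of $R_c$.
\item Suppose also that every term on the right side of the formula for $R_c$ in Lemma~\ref{lem:stab} has the factor $I^V$. Then no non-split form $G'$ of $G$ has a cuspidal representation with Hecke family $c$.
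\end{enumerate}
\end{lemma}

\begin{proof}
The character $I^V$ has nonnegative coefficients, and one of them equals $1$. This gives (1). For (2), $G'$ is compact at some real place $w$. Test functions on $G'(k_w)$ have cuspidal transfers, and induced characters vanish on these. So the trace formula of $G'$ vanishes at $c$.
\end{proof}

\part{Proof of the endoscopic character relations}

\section{The stable characters and $L$-parameters of $\PGSp_6$-type}\label{sec:stable}

\begin{proposition}\label{prop:stable}
For each discrete $\phi$ there is a unique stable virtual character $S_\phi$ with $\wT S_\phi=J_\phi$. It has the following properties.
\begin{enumerate}
\item It is a combination of discrete series with nonnegative integer coefficients, and $\|S_\phi\|^2=|\cS_\phi|$.
\item The supports $B_\phi$ of the $S_\phi$ are pairwise disjoint, and $B_\phi$ contains the generic member of $\Pi_\phi$.
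\item If $\phi$ is of $\PGSp_6$-type, then $S_\phi=\sum_{\sigma\in\Pi_\phi}\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k$ with $k_v=F$ and with a $2$-adic place $u\ne v$. Let $\sigma_u$ be primitive, and let $\sigma_v$ be the generic member of $\Pi_\phi$. Apply Proposition~\ref{prop:glob} with $V=\{u\}$ or $V=\{u,v\}$. The family $c=c(\Sigma)$ is of type (A). Since $R_c\ne0$, we have $\wI_c=\wT R_c\ne0$, and Lemma~\ref{lem:spec} gives
\[
\wT R_c=\bigotimes_wJ(X_w).
\]

Let $\phi_w$ be the parameter attached to $X_w$ by Lemma~\ref{lem:descent}(2). At a finite place it is the parameter of $\Sigma_w$. Thus $X_w=X_{\phi_w}$ for $w\in V$, and $\phi_w$ is non-discrete at the other finite places.

At a real place, $\phi_w$ has the infinitesimal character of $\Sigma_w$, by (T1) and Lemma~\ref{lem:inj}. The real part of the infinitesimal character of a unitary spherical representation lies in the convex hull of the Weyl orbit of the half sum of the positive roots. So it is regular and integral only for the trivial representation. As $\Sigma_w$ is generic, $\phi_w$ is non-discrete.

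Hence $\wT R_c=\bigotimes_{w\in V}J_{\phi_w}\otimes\wT I^V$. Evaluate $R_c$ outside $V$ at the transfer of a test function on which $\wT I^V$ is $1$. This gives a stable distribution $S_V$ with $\wT S_V=\bigotimes_{w\in V}J_{\phi_w}$. By Lemma~\ref{lem:inj},
\[
R_c=S_V\otimes I^V .
\]

The $J_{\phi_w}$ are elliptic. They vanish on cuspidal functions whose transfer to $G$ is zero. By (T2) and Lemma~\ref{lem:inj}, $S_V$ is an elliptic virtual character, with the same norm as its transfer. By Lemma~\ref{lem:coeff}, its coefficients are nonnegative integers and it contains $\Sigma_V$.

For $V=\{u\}$ the norm is $1$, so $S_V=\sigma_u$ and $\wT\sigma_u=J_{\phi_u}$. For $V=\{u,v\}$ we therefore get $S_V=\sigma_u\otimes S_\phi$, with $\wT S_\phi=J_\phi$. Lemma~\ref{lem:norm} now gives (1). It also gives (2), since orthogonal vectors with nonnegative coordinates have disjoint supports.

For (3), let $\sigma\in\Pi_\phi$. Choose $\Pi\in\bigotimes_wX_w$ with $\Pi_v=\vartheta\sigma$. It occurs in the discrete spectrum. It is cuspidal because it is tempered at $v$ \cite[Proposition 4.10]{Clo}. Proposition~\ref{prop:SW} gives a cuspidal representation of a form of $G$, with Hecke family $c$ and component $\sigma$ at $v$. This form is split by Lemma~\ref{lem:coeff}(2), so $S_\phi[\sigma]\ge1$. Since $|\Pi_\phi|=|\cS_\phi|=\|S_\phi\|^2$, assertion (3) follows.
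\end{proof}

\section{The endoscopic character relations for $L$-parameters of $\PGL_3$-type}

\begin{theorem}\label{thm:PGL3}
Let $\tau$ be a discrete series of $\PGL_3(F)$, and put $\phi=\iota\phi_\tau$.
\begin{enumerate}
\item Suppose that $\tau\not\cong\tau^\vee$. The lifts $\sigma_1$ of $\tau^\Delta$ and $\sigma_2$ of $(\tau^\vee)^\Delta$ are nonzero. If $\sigma_0$ is the generic member of $\Pi_\phi$, then
\[
S_\phi=\sigma_0+\sigma_1+\sigma_2,\qquad T(\tau)=\sigma_0+\zeta\sigma_1+\zeta^{-1}\sigma_2 .
\]
Here $\zeta$ is a primitive cube root of unity that does not depend on $\tau$.
\item Suppose that $\tau\cong\tau^\vee$. Then
\[
S_\phi=\sigma(\one)+\sigma(\sgn)+2\sigma(\mathrm{std}),\qquad T(\tau)=\sigma(\one)+\sigma(\sgn)-\sigma(\mathrm{std}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\dot\tau$ be a non-self-dual cuspidal representation of $\PGL_3(\A)$ that is a discrete series at the places of a finite set $V$ and is unramified at the other finite places. Its real parameters are automatically non-discrete. Let $c$ be its Hecke family in $\widehat G$, which is of type (C).

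Lemmas~\ref{lem:spec} and~\ref{lem:descent} and Proposition~\ref{prop:stable} give $\wI_c=\frac13\wT\bigl(\bigotimes_{V}S_{\phi_w}\otimes I^V\bigr)$. By Lemmas~\ref{lem:inj} and~\ref{lem:stab},
\begin{equation}\label{eq:C}
R_c=\frac13\Bigl(\bigotimes_{w\in V}S_{\phi_w}+\bigotimes_{w\in V}T(\dot\tau_w)+\bigotimes_{w\in V}T(\dot\tau_w^\vee)\Bigr)\otimes I^V .
\end{equation}
For an irreducible $\sigma$, write
\[
m=S_\phi[\sigma],\qquad a=T(\tau)[\sigma],\qquad a'=T(\tau^\vee)[\sigma].
\]
Put $\xi=e^{2\pi i/3}$.

\emph{Step 1: $\tau$ is supercuspidal and not self-dual.}
Use Proposition~\ref{prop:glob} to place $\tau$ at $n$ places, for $n=1,2,3$. For $n=2$, Lemma~\ref{lem:support} shows that $T(\tau)$ and $T(\tau^\vee)$ are supported in $B_\phi$. Since $\|S_\phi\|^2=3$, the set $B_\phi$ has three elements, each with $m=1$.

By (T2), the vectors $S_\phi$, $T(\tau)$ and $T(\tau^\vee)$ of $\C^{B_\phi}$ are orthogonal of squared length $3$. Hence $|a|^2+|a'|^2=2$ for each $\sigma\in B_\phi$. By \eqref{eq:C} and Lemma~\ref{lem:coeff},
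\[
\tfrac13(1+a^n+a'^n)\in\Z_{\ge0}\qquad(n=1,2,3).
\]
The case $n=1$ gives $a+a'=2$ or $-1$. If $a+a'=2$, then $a=a'=1$. If $a+a'=-1$, then the number for $n=3$ equals $aa'$. It is at most $1$, and it is nonzero because $|a|^2+|a'|^2=2$. So $aa'=1$ and $\{a,a'\}=\{\xi,\xi^{-1}\}$.

Since $\sum_\sigma a=0$, each cube root of unity occurs once as $a$, and $a'=\bar a$.

\emph{Step 2: $\tau$ is arbitrary.}
Fix $k$ with $k_v=F$, a place $u\ne v$ of residue characteristic at least $5$, and a non-self-dual supercuspidal representation $\tau_u$ of $\PGL_3(k_u)$. By Step 1, we may write $B_{\phi_u}=\{\sigma_{u,j}:j\in\Z/3\Z\}$ with $T(\tau_u)[\sigma_{u,j}]=\xi^j$.

Globalize $\tau$ and $\tau_u$ with $V=\{v,u\}$. By Lemma~\ref{lem:support}, $T(\tau)$ and $T(\tau^\vee)$ are supported in $B_\phi$. The coefficient of $\sigma\otimes\sigma_{u,j}$ in \eqref{eq:C} is
\[
M_j(\sigma)=\tfrac13(m+a\xi^j+a'\xi^{-j})\in\Z_{\ge0}.
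\]
Fourier inversion gives
\begin{equation}\label{eq:M}
m=\sum_jM_j(\sigma),\qquad a=\sum_jM_j(\sigma)\xi^{-j}.
\end{equation}
Thus $a$ is a sum of $m$ cube roots of unity. We also have $\sum_\sigma ma=0$, by (T2).

If $\tau\not\cong\tau^\vee$, then $B_\phi$ has three elements with $m=1$, and $a$ takes each cube root of unity once.

If $\tau\cong\tau^\vee$, then $a=a'=\bar a$ and $\sum m^2=6$. The possible pairs $(m,a)$ are $(1,1)$, $(2,2)$ and $(2,-1)$. The relation $\sum ma=0$ forces the last one to occur. So $B_\phi$ has three elements, with pairs $(1,1)$, $(1,1)$ and $(2,-1)$.

\emph{Step 3: $B_\phi=\Pi_\phi$.}
Let $\sigma\in\Pi_\phi$ be nongeneric and supercuspidal. After replacing $\tau$ by $\tau^\vee$ if necessary, there are two cases.
\begin{enumerate}
\item[(i)] $\sigma$ is the lift of $\tau^\Delta$. Let $A$ be the division algebra ramified exactly at $v$ and $u$ with $A_v=\Delta$. Let $\sigma_u$ be the lift of $\tau_u^{A_u}$. It is nonzero and nongeneric, and it does not depend on $\tau$.
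\item[(ii)] $\sigma=\sigma(\sgn)$. Let $A$ be split, and let $\sigma_u$ be the generic lift of $\tau_u$.
\end{enumerate}
Apply Proposition~\ref{prop:E6}, and let $\dot\tau$ be the Jacquet--Langlands transfer of $\tau'$ to $\PGL_3$. It has components $\tau$ at $v$ and $\tau_u$ at $u$. So it is cuspidal and not self-dual, and \eqref{eq:C} applies to it. Since $\Sigma$ occurs in $R_c$, Lemma~\ref{lem:coeff} shows that
\begin{equation}\label{eq:pos}
\sigma\in B_\phi,\qquad \sigma_u=\sigma_{u,j}\text{ for some }j,\qquad M_j(\sigma)>0 .
\end{equation}

Combine this with Proposition~\ref{prop:stable} and Theorem~\ref{thm:GS}(5). Every discrete series lies in the set $B_{\phi'}$ of its own parameter $\phi'$, except possibly the member $\sigma(\mathrm{std})$ for $\tau=\St$. The sets $B_{\phi'}$ are disjoint, and the one for $\tau=\St$ has three elements. So the exceptional representation must be its third element. Hence $B_{\phi'}=\Pi_{\phi'}$ for all discrete $\phi'$. In particular $|\Pi_\phi|=3$, so the lifts in (1) are nonzero, also for $p=3$.

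\emph{Step 4: the labels.}
Now $B_\phi$ has exactly one generic member. By Lemma~\ref{lem:forms}(1) this member has $a=1$, and therefore $m=1$. The same argument at $u$ shows that $\sigma_{u,0}$ is the generic member there.

Suppose that $\tau\not\cong\tau^\vee$. In case (i), the index $j$ in \eqref{eq:pos} is nonzero and independent of $\tau$. By \eqref{eq:M}, the lift of $\tau^\Delta$ has $a=\xi^{-j}$. This proves (1), with $\zeta=\xi^{-j}$.

Suppose that $\tau\cong\tau^\vee$. Case (ii) gives $M_0(\sigma(\sgn))>0$. The pair $(2,-1)$ has $M_0=0$. So this pair belongs to $\sigma(\mathrm{std})$, which proves (2).
\end{proof}

\section{The endoscopic character relations for $\SO_4$}

For tempered non-discrete $\phi$, put $S_\phi=I(\phi)$. At this point, for every tempered $\phi$,
\begin{equation}\label{eq:S}
S_\phi=\sum_{\sigma\in\Pi_\phi}\dim\rho_\sigma\cdot\sigma,\qquad \wT S_\phi=J_\phi .
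\end{equation}
Let $\phi_H$ be a discrete parameter of $H=\SO_4$ over $F$, given by a pair of unitary discrete series. Put $\phi=\iota\phi_H$. We do not assume that $\phi$ is discrete.

\subsection{The global data}

Choose $k$ with $k_v=F$, and two more finite places $u$ and $u'$. Let $\phi_{H,u}$ be given by $(\St,\rho)$, where $\rho$ is supercuspidal with trivial central character. The summands of $\Std\iota\phi_{H,u}$ of dimensions $4$ and $3$ are irreducible. Thus $\phi_u=\iota\phi_{H,u}$ is discrete of $\PGSp_6$-type.

Let $V=\{u\}$ or $\{u,v\}$. The compact group $\prod_{w\in V}\mathcal O_w^\times\times\prod_{w\mid\infty}\{\pm1\}$ embeds in the idele class group. So there is a unitary Hecke character $\omega$ that agrees with the given central characters on the $\mathcal O_w^\times$ and is trivial on the signs. Twist each local pair by an unramified character so that its central character becomes $\omega_w$. This does not change the parameters of $H$.

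Apply Proposition~\ref{prop:glob} twice. We get $\Pi_1$, with the first members of the pairs at $V$ and a supercuspidal component at $u'$. We also get $\Pi_2$, with the second members at $V$.

The components at $u$ show that $\Ad\Pi_1$ and $\Pi_1\boxtimes\Pi_2^\vee$ are cuspidal. So we have a family $c$ of type (B). Outside $V$, the representation $\Pi_{2,w}$ is a principal series, so Lemma~\ref{lem:descent}(3) applies there.

\subsection{The relation between $\widetilde{\PGSO_8}$ and $\SO_4$}

\begin{theorem}\label{thm:twSO4}
We have $\wT_H(S_{\phi_H})=J_{\phi,s}$.
\end{theorem}

\begin{proof}
By (T2), there is a cuspidal function $f_u$ on $\wD(k_u)$ whose transfer to $G$ is zero and such that $\wT_H(S_{H,u})(f_u)=1$. We use the same $f_u$ for both choices of $V$. Lemma~\ref{lem:stab} gives
\[
\wI_c(f_u\otimes\,\cdot\,)=\tfrac12\bigotimes_{w\ne u}\wT_H(S_{H,w}).
\]
This is nonzero, by (T2) at $v$ and by Lemmas~\ref{lem:descent} and~\ref{lem:inj} elsewhere. So Lemma~\ref{lem:spec} applies, and $X_w=X_{\phi_w}$ for $w\in V$ by Theorem~\ref{thm:dist}(2).

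By \eqref{eq:S} we have $J_{\phi_u}(f_u)=0$. Therefore
\[
J_{\phi_u,s}(f_u)\bigotimes_{w\ne u}J(X_w,s)=\bigotimes_{w\ne u}\wT_H(S_{H,w}).
\]
At each $w\notin V$, the factors on both sides equal $\wT I(\phi_w)$, by Lemma~\ref{lem:descent}. Taking $V=\{u\}$ gives $J_{\phi_u,s}(f_u)=1$. Taking $V=\{u,v\}$ then gives the theorem.
\end{proof}

\subsection{The relation between $\rG_2$ and $\SO_4$}

\begin{theorem}\label{thm:SO4}
We have $T_H(S_{\phi_H})=\sum_{\sigma\in\Pi_\phi}\tr\rho_\sigma(s)\cdot\sigma$.
\end{theorem}

\begin{proof}
Take $V=\{u,v\}$, and put $\Theta=T_H(S_{\phi_H})$ and $\Theta_u=T_H(S_{H,u})$. Theorem~\ref{thm:twSO4} holds over every $p$-adic field, so it holds at both $u$ and $v$. Comparing Lemmas~\ref{lem:stab} and~\ref{lem:spec} then gives $\wT S_c=\frac12\bigotimes_wJ(X_w)$. Hence $S_c=\frac12S_\phi\otimes S_{\phi_u}\otimes I^V$, and
\begin{equation}\label{eq:B}
R_c=\tfrac12\bigl(S_\phi\otimes S_{\phi_u}+\Theta\otimes\Theta_u\bigr)\otimes I^V .
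\end{equation}
By Lemma~\ref{lem:support}, $\Theta$ is supported in $\Pi_\phi$. By Lemma~\ref{lem:forms}(1), the generic member has coefficient $1$. Since $F$ and $\phi_H$ are arbitrary, the same two statements hold for $\Theta_u$. There are three cases.

\emph{The parameter $\phi$ is not discrete.}
The character $\Theta$ is elliptic and nonzero. So $\Pi_\phi=\{\sigma_+,\sigma_-\}$ with $\sigma_+$ generic, and $\Theta=\sigma_+-\sigma_-$. It remains to see that $s$ is nontrivial in $\cS_\phi=\Z/2\Z$. Otherwise $s$ would lie in a nontrivial torus centralizing $\phi$. This torus would lie in $\widehat H$, contradicting the discreteness of $\phi_H$.

\emph{The parameter $\phi$ is of $\PGL_3$-type.}
Since $s$ is an involution, $\cS_\phi=S_3$. By (T2), $\Theta$ is orthogonal to both characters in Theorem~\ref{thm:PGL3}(2). Hence $\Theta=\sigma(\one)-\sigma(\sgn)$, as required.

\emph{The parameter $\phi$ is of $\PGSp_6$-type.}
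Let $\sigma_u$ be the generic member of $\Pi_{\phi_u}$. For $\sigma\in\Pi_\phi$, the coefficient of $\sigma\otimes\sigma_u$ in \eqref{eq:B} is $\frac12(1+\Theta[\sigma])$. It is a nonnegative integer, so $\Theta[\sigma]\ge-1$.

Suppose that $\rho_\sigma(s)=1$. Choose $\Pi\in\bigotimes_wX_w$ with $\Pi_v=\vartheta\sigma$ and $\Pi_u=\vartheta\sigma_u$. Its pairing with $s$ is trivial at every place, by Theorem~\ref{thm:dist}(3) and Lemma~\ref{lem:descent}(3). So $\Pi$ occurs in the discrete spectrum, and it is cuspidal as in Section~\ref{sec:stable}. Proposition~\ref{prop:SW} and Lemma~\ref{lem:coeff} show that the coefficient of $\sigma\otimes\sigma_u$ is positive. Hence $\Theta[\sigma]\ge1$.

Thus $\Theta[\sigma]\ge\rho_\sigma(s)$ for all $\sigma\in\Pi_\phi$. The left side sums to zero over $\Pi_\phi$, because $\Theta$ is orthogonal to $S_\phi$. The right side sums to zero because $s\ne1$. So equality holds throughout.
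\end{proof}

\section{Summary of local consequences}

\begin{theorem}\label{thm:summary}
Theorem~\ref{thm:main} holds for every non-archimedean local field of characteristic zero.
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem~\ref{thm:dist}(1) and Lemma~\ref{lem:can}. Stability and the first identity in (2) are \eqref{eq:S}.

If $\phi_H$ is not discrete, then the remaining identities follow from \eqref{eq:S} and Lemma~\ref{lem:descent}(3), since $s$ is trivial in the component groups. If $\phi_H$ is discrete and $H=\SO_4$, they are Theorems~\ref{thm:twSO4} and~\ref{thm:SO4}.

If $\phi_H$ is discrete and $H=\PGL_3$, assertion (3) is Theorem~\ref{thm:PGL3}. For $\cS_\phi=S_3$, the coefficients $1,1,-1$ are the traces of an element of order three in $\one$, $\sgn$ and $\mathrm{std}$. For $\cS_\phi=\mu_3$, the convention in Remark~\ref{rem:convention} is the one that gives the lift of $\tau^\Delta$ the character with value $\zeta$ at $s$.
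\end{proof}

\begin{thebibliography}{CKPSS}\small

\bibitem[Art]{Art} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem[AG]{AG} H. Atobe and W. T. Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. 210 (2017).

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).

\bibitem[BS]{BS} M. Burger and P. Sarnak, \emph{Ramanujan duals II}, Invent. Math. 106 (1991).

\bibitem[CG]{CG} P.-S. Chan and W. T. Gan, \emph{The local Langlands conjecture for $\mathrm{GSp}(4)$ III: character identities}, J. Number Theory 146 (2015).

\bibitem[ChG]{ChG} G. Chenevier and W. T. Gan, \emph{Triality and functoriality}, arXiv:2510.21169.

\bibitem[Clo]{Clo} L. Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. 72 (1993).

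\bibitem[CKPSS]{CKPSS} J. Cogdell, H. Kim, I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the classical groups}, Publ. Math. IH\'ES 99 (2004).

\bibitem[Gan]{Gan} W. T. Gan, \emph{Triality and adjoint lifting for $\GL(3)$}, arXiv:2512.08307.

\bibitem[GS20]{GS20} W. T. Gan and G. Savin, \emph{An exceptional Siegel--Weil formula and poles of the Spin $L$-function of $\PGSp_6$}, Compos. Math. 156 (2020).

\bibitem[GS22]{GS22} W. T. Gan and G. Savin, \emph{Twisted composition algebras and Arthur packets for triality $\Spin_8$}, Pure Appl. Math. Q. 18 (2022).

\bibitem[GS23a]{GSa} W. T. Gan and G. Savin, \emph{Howe duality and dichotomy for exceptional theta correspondences}, Invent. Math. 232 (2023).

\bibitem[GS23b]{GSb} W. T. Gan and G. Savin, \emph{The local Langlands conjecture for $G_2$}, Forum Math. Pi 11 (2023).

\bibitem[GST]{GST} W. T. Gan, S. W. Shin and Y. Takanashi, \emph{Twisted endoscopy and triality}, arXiv:2612.41383.

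\bibitem[GTa]{GTa} W. T. Gan and S. Takeda, \emph{On the regularized Siegel--Weil formula (the second term identity) and non-vanishing of theta lifts from orthogonal groups}, J. Reine Angew. Math. 659 (2011).

\bibitem[GeT]{GeT} T. Gee and O. Ta\"ibi, \emph{Arthur's multiplicity formula for $\mathrm{GSp}_4$ and restriction to $\mathrm{Sp}_4$}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem[GRSa]{GRSa} D. Ginzburg, S. Rallis and D. Soudry, \emph{A tower of theta correspondences for $G_2$}, Duke Math. J. 88 (1997).

\bibitem[GRSb]{GRSb} D. Ginzburg, S. Rallis and D. Soudry, \emph{On the automorphic theta representation for simply laced groups}, Israel J. Math. 100 (1997).

\bibitem[Gri]{Gri} R. Griess, \emph{Basic conjugacy theorems for $G_2$}, Invent. Math. 121 (1995).

\bibitem[HKT]{HKT} M. Harris, C. Khare and J. Thorne, \emph{A local Langlands parameterization for generic supercuspidal representations of $p$-adic $G_2$}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

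\bibitem[ILM]{ILM} A. Ichino, E. Lapid and Z. Mao, \emph{On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups}, Duke Math. J. 166 (2017).

\bibitem[Kot]{Kot} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).

\bibitem[KS]{KS} R. Kottwitz and D. Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque 255 (1999).

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).

\bibitem[Lar]{Lar} M. Larsen, \emph{On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. 88 (1994).

\bibitem[MW87]{MW87} C. M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).

\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

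\bibitem[MW16]{MW16} C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, 2016.

\bibitem[MW18]{MW18} C. M{\oe}glin and J.-L. Waldspurger, \emph{La formule des traces locale tordue}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem[MS]{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004).

\bibitem[Pra]{Pra} D. Prasad, \emph{Relating invariant linear form and local epsilon factors via global methods}, Duke Math. J. 138 (2007).

\bibitem[Ram]{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).

\bibitem[Sha]{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).

\bibitem[Tad]{Tad} M. Tadi\'c, \emph{Geometry of dual spaces of reductive groups (non-archimedean case)}, J. Analyse Math. 51 (1988).

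\bibitem[T1]{T1} Y. Takanashi, \emph{On the Hiraga--Ichino--Ikeda conjecture on formal degrees for $\rG_2$}, arXiv:2609.19430.

\bibitem[T2]{T2} Y. Takanashi, \emph{Endoscopic description of the local Langlands correspondence for $\rG_2$}, arXiv:2609.19439.

\bibitem[T3]{T3} Y. Takanashi, \emph{Arthur packets for $\rG_2$ over $p$-adic fields}, arXiv:2611.06742.

\bibitem[Var]{Var} S. Varma, \emph{On a result of M{\oe}glin and Waldspurger in residual characteristic $2$}, Math. Z. 277 (2014).

\bibitem[Xu18]{Xu18} B. Xu, \emph{$L$-packets of quasisplit $\mathrm{GSp}(2n)$ and $\mathrm{GO}(2n)$}, Math. Ann. 370 (2018).

\bibitem[Xu25]{Xu25} B. Xu, \emph{Global $L$-packets of quasisplit $\mathrm{GSp}(2n)$ and $\mathrm{GO}(2n)$}, arXiv:2103.15300.

\end{thebibliography}

\end{document}
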